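\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\ir}{\mathrm i}
\newcommand{\er}{\mathrm e}
\newcommand{\dr}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ran}{Ran}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

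\title{Accumulation of complex eigenvalues of indefinite Schr\"odinger operators with long-range potentials in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A=J(-\Delta+V)$ in $L^2(\bR^d)$, where $J=\pm1$ changes sign across a hyperplane or a smooth cone and $V$ is a long-range potential of size $|x|^{-\alpha}$. We show that $A$ has no non-zero real eigenvalues, and that for $\alpha<2d/(d+2)$ its complex eigenvalues are asymptotically matched with the Dirichlet eigenvalues on the two sides of the cone. For attractive potentials they therefore accumulate to zero and obey a Weyl law. This includes the Coulomb potential in every dimension $d\ge3$. For regular potentials the imaginary parts are $O(|\mu|^{1/2+1/\alpha})$ on average. On the line we locate the individual eigenvalues for all $\alpha<2$, provided that a reflection coefficient does not vanish.
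\end{abstract}

\section{Introduction}

Fix a smooth real function $w$ on the unit sphere $\bS\subset\bR^d$, $d\ge1$, which takes both signs and has zero as a regular value. Set
\[
\Omega_\pm:=\{x\ne0\mid \pm w(x/|x|)>0\},\qquad \Gamma:=\bR^d\setminus(\Omega_+\cup\Omega_-),\qquad J:=\pm1\ \text{ on }\Omega_\pm .
\]
The basic example is $J=\sgn(x_d)$. Throughout the paper $V=V_1+V_2$ is a potential with real $V_1\in C^1(\bR^d)$ and $V_2\in L^\infty(\bR^d)$ such that, as $|x|\to\infty$,
\begin{equation}\label{V}
|V_1|+|x|\,|\nabla V_1|+|x|\,|V_2|\to0,\qquad V=O(|x|^{-\alpha}),\quad 0<\alpha<2 .
\end{equation}
If $d\ge3$, we also allow $V_2$ to have a singularity $O(|x|^{-1})$ at the origin. We study the operators
\[
T:=-\Delta+V,\qquad A:=JT,\qquad \Dom(A)=\Dom(T)=H^2(\bR^d).
\]
The first is self-adjoint in $L^2(\bR^d)$. The second is self-adjoint only with respect to the indefinite product $\langle Ju,v\rangle$, and it may have non-real spectrum.

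Most of what is known about this spectrum concerns the Sturm--Liouville case. The three statements below are taken from \cite{bkt08,bpt}, from \cite{cl,bkt09} and from \cite{ls}, respectively.

\begin{proposition}\label{prop:known}
Let $d=1$ and $J=\sgn(x)$.
\begin{enumerate}[{\bf (a)}]
\item The non-real spectrum of $A$ is bounded and has no accumulation point other than $0$.
\item If $T$ has $\kappa<\infty$ negative eigenvalues, then $A$ has at most $2\kappa$ non-real eigenvalues.
\item If $V=-\gamma/(1+|x|)$ with $\gamma>0$, then the non-real eigenvalues $\mu$ do accumulate to $0$, along curves $|\Im\mu|\sim\mathrm{const}\,|\Re\mu|^{3/2}$. Their moduli are asymptotic to those of the Dirichlet eigenvalues on the half-line.
\end{enumerate}
\end{proposition}

Behrndt \cite{b13} asked whether accumulation of the negative eigenvalues of $T$ forces accumulation of the non-real eigenvalues of $A$. The question is recorded as open in \cite{bstt}, and an early example of accumulation was built in \cite{kt}. Part (c), due to Levitin and Seri, is our starting point. Its proof solves the equation in Kummer functions, and its authors point out that other potentials would require estimates of Jost solutions on a whole complex half-disc around zero, beyond those of Yafaev \cite{ya}. For $d\ge2$ it is known that $\sgn(x_d)\Delta$ is similar to a self-adjoint operator \cite{cn}, and there are enclosures for the non-real spectra of elliptic operators with indefinite weights \cite{bell,bpt}. These results bound the non-real spectrum from above and do not show that it is present.

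Our aim is to prove accumulation, together with its rate and its relation to the self-adjoint eigenvalues, for general potentials in any dimension. In the range $\alpha<2d/(d+2)$ we obtain, for attractive and asymptotically homogeneous $V$,
\begin{equation}\label{twice}
\#\{\mu\in\spec(A)\setminus\bR\mid|\mu|>E\}\sim 2N(E),\qquad E\to0+,
\end{equation}
where $N(E)$ is the number of eigenvalues of $T$ below $-E$. No symmetry, monotonicity or analyticity of $V$ is assumed.

Two obstacles appear when $d\ge2$. The expected eigenvalues could lie on the real axis, inside the continuous spectrum. Also, $A$ is no longer a finite rank perturbation of a self-adjoint operator, because the two sides interact along an unbounded interface.

The results are stated in Sections 2 and 3 and proved in Sections 4--7. Section 8 describes what remains open. The Appendix states the theorems of Pontryagin, Matsaev and Froese--Herbst on which we rely.

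\section{Asymptotics of the eigenvalues in arbitrary dimension}

Our first result removes the first obstacle.

\begin{theorem}\label{thm:real}
The operator $A$ has no eigenvalues in $\bR\setminus\{0\}$. Its non-real spectrum is bounded and symmetric with respect to $\bR$. It consists of eigenvalues of finite algebraic multiplicity, which can accumulate only to $0$.
\end{theorem}

Eigenvalues are always repeated according to algebraic multiplicity. Let $-\lambda_1^\pm\le-\lambda_2^\pm\le\dots$ be the negative eigenvalues of $-\Delta+V$ in $\Omega_\pm$ with the Dirichlet condition on $\Gamma$. Let $\mu_1^\pm,\mu_2^\pm,\dots$ be the eigenvalues of $A$ in the quadrant $\{\Im\mu>0,\ \pm\Re\mu<0\}$, ordered by non-increasing $|\Re\mu|$. A finite sequence is continued by zeros. Sums over $\mu$ run over the eigenvalues of $A$ in the open upper half-plane $\bC_+$. We put
\[
p:=d\Big(\frac1\alpha-\frac12\Big),\qquad p':=(d-1)\Big(\frac1\alpha-\frac12\Big).
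\]
The main result of the paper is as follows.

\begin{theorem}\label{thm:main}
Let $\alpha<2d/(d+2)$, that is, $p>1$. Then there is an exponent $q\in(1,p)$, depending only on $d$ and $\alpha$, such that
\[
\sum_\mu(\Im\mu)^q<\infty\qquad\text{and}\qquad\sum_{n}\big|\mu_n^\pm\pm\lambda_n^\pm\big|^q<\infty .
\]
\end{theorem}

For an attractive potential $\lambda_n^\pm$ is of order $n^{-1/p}$, so it is not $q$-summable. This gives

\begin{corollary}\label{cor:weyl}
Let $p>1$, and let $n_\pm(E):=\#\{n\mid|\mu_n^\pm|>E\}$.
\begin{enumerate}[{\bf (i)}]
\item If $V\le-c|x|^{-\alpha}$, $c>0$, for all large $x$ in some open subcone of $\Omega_\pm$, then $n_\pm(E)\asymp E^{-p}$ as $E\to0$. In particular, the non-real eigenvalues of $A$ accumulate to $0$.
\item If $V(x)=-|x|^{-\alpha}\big(\gamma(x/|x|)+o(1)\big)$ with $\gamma\in C(\bS)$, then
\[
\lim_{E\to0}E^p\,n_\pm(E)=\frac{v_d}{(2\pi)^d}\int_{\Omega_\pm}\Big(\frac{\gamma(x/|x|)}{|x|^\alpha}-1\Big)_+^{d/2}\dr x ,
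\]
where $v_d$ is the volume of the unit ball. If $\gamma$ is positive somewhere, then \eqref{twice} holds.
\end{enumerate}
\end{corollary}

The imaginary parts are governed by the dimension of the interface. Here there is no restriction on $\alpha\in(0,2)$.

\begin{theorem}\label{thm:im}
Suppose in addition that $\nabla V_1=O(|x|^{-1-\alpha})$ and $V_2=O(|x|^{-1-\alpha/2})$ at infinity. Then
\[
\sum_{|\mu|>E}\Im\mu\le C\Big(1+\int_E^1s^{-p'}\dr s\Big),\qquad 0<E<1 .
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item If Corollary \ref{cor:weyl}(i) applies, then Theorem \ref{thm:im} says that for small $E$
\[
\sum_{|\mu|>E}\Im\mu\le C\sum_{|\mu|>E}|\mu|^{1/2+1/\alpha}.
\]
The exponent does not depend on $d$. For $\alpha=1$ it is the exponent $3/2$ of Proposition \ref{prop:known}(c).
\item For the indefinite hydrogen operator $\sgn(x_3)(-\Delta-\gamma/|x|)$ in $\bR^3$, $\gamma>0$, each of the four open quadrants contains $(\gamma^3/48+o(1))E^{-3/2}$ eigenvalues with $|\mu|>E$. The sum of their imaginary parts is $O(\log(1/E))$.
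\end{enumerate}
\end{remark}

\section{Sharp asymptotics of the eigenvalues on the line}

For $d=1$ and $J=\sgn(x)$, Theorem \ref{thm:main} covers $\alpha<2/3$. We complement it by a result for all $\alpha\in(0,2)$. Let $V=-W+U$, where $W$ is $C^2$ on each closed half-line and, for some $\beta>0$,
\begin{equation}\label{W}
W\asymp\jx^{-\alpha},\quad-\sgn(x)W'\asymp\jx^{-\alpha-1},\quad W''=O(\jx^{-\alpha-2}),\quad U=O(\jx^{-1-\alpha/2-\beta}).
\end{equation}
Here $\jx:=(1+|x|^2)^{1/2}$. The equation $Tf=0$ has solutions $f_\pm\sim W^{-1/4}\exp(\ir\int_0^x\sqrt W)$, $x\to\pm\infty$. Write $f_-=c_1f_++c_2\overline{f_+}$. Constancy of the Wronskian gives $|c_1|^2-|c_2|^2=1$, so the \emph{zero-energy reflection coefficient} $R:=c_2/c_1$ satisfies $|R|<1$.

For small $E>0$ define $x_E>0$ by $W(x_E)=E$, and introduce the action and the period
\[
S(E):=\int_0^{x_E}(W-E)^{1/2}\,\dr x,\qquad \tau(E):=\int_0^{x_E}(W-E)^{-1/2}\,\dr x .
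\]
Let $e_n$ be the solution of $S(e_n)=\pi n$.

\begin{theorem}\label{thm:line}
Assume \eqref{W} and $R\ne0$, and fix a value of $\log(\ir R)$. Apart from finitely many, the eigenvalues of $A$ with $\Re\mu\le0<\Im\mu$ form a sequence
\[
\mu_n=-e_n-\frac{\ir\log(\ir R)+o(1)}{\tau(e_n)},\qquad n\to\infty .
\]
The other quadrants are obtained by conjugation and by the substitution $(x,\mu)\mapsto(-x,-\mu)$.
\end{theorem}

\begin{remark}
If $W\sim\gamma x^{-\alpha}$ as $x\to+\infty$, these eigenvalues satisfy
\[
\Im\mu\sim\frac{\alpha\log(1/|R|)}{\gamma^{1/\alpha}\,\mathrm B(\frac12,\frac12+\frac1\alpha)}\,|\Re\mu|^{1/2+1/\alpha},
\]
where $\mathrm B$ is the beta function. For $V=-\gamma/(1+|x|)$, the function $f_+$ is a multiple of $\sqrt{1+x}\,H_1^{(1)}(2\sqrt{\gamma(1+x)})$ on $\bR_+$. This gives $|R|^2=b^2/(1+b^2)$ with $b=\pi\sqrt\gamma\,(J_0J_1+Y_0Y_1)(2\sqrt\gamma)$. We recover the curve of \cite{ls}, where a finer error term is obtained for this potential.
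\end{remark}

\section{Absence of real eigenvalues}

\subsection{A Poincar\'e inequality}

We write $\|\cdot\|$ for the $L^2$ norm, $t(u,v)$ for the form of $T$, and $t[u]:=t(u,u)$. Multiplication by $V$ is bounded from $H^1$ to $L^2$ and compact from $H^2$ to $L^2$, and there is a constant $K$ such that
\begin{equation}\label{form}
\int|V||u|^2\le\frac14\|\nabla u\|^2+K\int\jx^{-\alpha}|u|^2 .
\end{equation}
In the singular case these facts follow from Hardy's inequality.

Let $d_\Gamma(x)$ be the distance from $x$ to $\Gamma$. The cone $\Gamma$ is covered by finitely many Lipschitz graphs. Hence for every cube $Q$ of side $L$ and every $\ell>0$,
\begin{equation}\label{thin}
|\{x\in Q\mid d_\Gamma(x)<\ell\}|\le C\ell L^{d-1}.
\end{equation}
The function $j_\ell:=J\min(1,d_\Gamma/\ell)$ has Lipschitz constant $1/\ell$. By \eqref{thin}, $|j_\ell|=1$ on at least half of every cube of side $2C\ell$. Poincar\'e's inequality on such cubes gives
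\begin{equation}\label{poinc}
\|u\|^2\le C_0\big(\langle Ju,j_\ell u\rangle+\ell^2\|\nabla u\|^2\big),\qquad u\in H^1,\ \ell>0 .
\end{equation}
For $u\in H^2$ and $\mu\in\bC\setminus\{0\}$ we have
$\mu\langle Ju,j_\ell u\rangle=\langle\nabla u,\nabla(j_\ell u)\rangle-\langle(-\Delta-\mu J)u,j_\ell u\rangle$.
Taking $\ell=|\mu|^{-1/2}$ in \eqref{poinc}, we obtain
\begin{equation}\label{key}
\|u\|\le C\big(|\mu|^{-1/2}\|\nabla u\|+|\mu|^{-1}\|(-\Delta-\mu J)u\|\big).
\end{equation}

\subsection{Exponential decay}

Suppose that $Au=\mu u$ with real $\mu\ne0$. We shall prove that $u=0$. Replacing $w$ by $-w$ if necessary, we assume $\mu>0$.

If $d=1$ and $u\neq0$, the function $|u'|^2+(\mu-V_1)|u|^2$ has logarithmic derivative $o(1/|x|)$ at infinity in $\Omega_+$. It is then not integrable, a contradiction. So let $d\ge2$.

The function $u$ lies in the kernel of the self-adjoint operator $H:=T-\mu J$. Since $x\cdot\nabla J=0$, the commutator in Theorem \ref{thm:fh} is $-2\Delta-x\cdot\nabla V$. The form of
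\[
x\cdot\nabla V=x\cdot\nabla V_1+\operatorname{div}(xV_2)-dV_2
\]
is bounded on $H^1$ and compact on $H^2$. If $v$ belongs to the spectral subspace of $H$ for a short interval around $0$, then \eqref{key} gives $\|\nabla v\|^2\ge c\|v\|^2-C\|Vv\|^2$. Thus the Mourre estimate holds at $0$, and $\er^{\tau|x|}u\in L^2$ for some $\tau>0$.

Write $x=r\omega$, $\omega\in\bS$, and define the rate of decay in the direction $\omega$ by
\[
h(\omega):=\sup\{\tau\mid \er^{\tau r}u\text{ is square integrable in some open cone containing }\omega\}\in(0,\infty].
\]
This function is lower semicontinuous. By interior elliptic estimates, $\nabla u$ and $\nabla^2u$ decay at least at the same rate.

\subsection{A maximum principle for the rate of decay}

We use Carleman's method. Let $P:=-\Delta+V_1-\mu J$. For a smooth real weight $\phi$ write $P_\phi:=\er^\phi P\er^{-\phi}=P_s+P_a$, where
\[
P_s=P-|\nabla\phi|^2,\qquad P_a=2\nabla\phi\cdot\nabla+\Delta\phi .
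\]
Let $\nu$ be the normal to $\Gamma$ pointing into $\Omega_+$. For $v\in C_0^\infty(\{r>1\})$, integration by parts gives
\begin{equation}\label{carl}
\begin{split}
\|P_\phi v\|^2={}&\|P_sv\|^2+\|P_av\|^2+4\int\big(\phi''(\nabla v,\nabla\bar v)+\phi''(\nabla\phi,\nabla\phi)|v|^2\big)\\
&-\int(\Delta^2\phi+2\nabla\phi\cdot\nabla V_1)|v|^2+4\mu\int_\Gamma\partial_\nu\phi\,|v|^2 .
\end{split}
\end{equation}
Put $\|v\|_*^2:=\int|v|^2/r$. Computing $\Re\langle P_sv,v/r\rangle$, we also get
\begin{equation}\label{ell}
\Big|\|\nabla v\|_*^2-\int\big(|\nabla\phi|^2+\mu J-V_1\big)\frac{|v|^2}{r}\Big|\le\|P_sv\|^2+C\|v/r\|^2 .
\end{equation}
Below, $\nabla_\perp$ denotes the component of the gradient orthogonal to $x$.

\begin{lemma}\label{lem:touch}
Let $\chi$ be smooth near $\omega_0\in\bS$, with $\chi\le h$ and $\chi(\omega_0)=h(\omega_0)$. Suppose that the Hessian of $r\chi(\omega)$ at $\omega_0$ is positive definite on $\omega_0^\perp$. Then neither of the following can hold:
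\begin{enumerate}[{\bf (a)}]
\item $\omega_0\in\Omega_+$;
\item $\nabla\chi(\omega_0)\ne0$, and $\partial_\nu\chi\ge0$ at all points of $\Gamma$ near $\omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (a) or (b). We first arrange that $\chi<h$ off $\omega_0$, by subtracting a non-negative function which vanishes only at $\omega_0$, and to fourth order there. If $\omega_0\in\Gamma$, we take it even in the normal coordinate, so that $\partial_\nu\chi$ is unchanged on $\Gamma$.

Let $\mathcal U$ be a small neighbourhood of $\omega_0$. For $\beta>0$ and $0<s\le1$ put
\[
\phi:=r\chi(\omega)-\beta r+\frac{2\beta r}{1+sr}.
\]
The derivatives of $\phi-r\chi$ of order $k$ are $O(\beta r^{1-k})$, uniformly in $s$. The Hessian of $r\chi$ annihilates $\omega$, and it is at least $c/r$ on $\omega^\perp$. The integral over $\Gamma$ in \eqref{carl} is non-negative. So for $v$ supported in $\{r>r_0,\ \omega\in\mathcal U\}$,
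\begin{equation}\label{carl2}
\|P_sv\|^2+\|P_av\|^2+c\|\nabla_\perp v\|_*^2+c\big\||\nabla\chi|v\big\|_*^2\le\|P_\phi v\|^2+\eps I,\qquad I:=\|v\|_*^2+\|\nabla v\|_*^2 .
\end{equation}
Here $\nabla\chi$ is the gradient on $\bS$, and $\eps$ denotes quantities which tend to zero as $\beta\to0$ and $r_0\to\infty$.

In case (b) the left-hand side of \eqref{carl2} controls $\|v\|_*^2$, and then $\|\nabla v\|_*^2$ by \eqref{ell}. In case (a), $\partial_r\phi\ge h(\omega_0)/2$, so the formula for $P_a$ gives
\[
\|\nabla v\|_*^2\le C\big(\|P_av\|^2+\|\nabla_\perp v\|_*^2\big)+\eps I .
\]
Moreover $J=1$ on the support of $v$, so \eqref{ell} gives $\frac\mu2\|v\|_*^2\le\|\nabla v\|_*^2+\|P_sv\|^2$. In both cases, as $\|V_2v\|^2\le\eps I$, we find for small $\beta$ and large $r_0$ that
\begin{equation}\label{carl3}
I\le C\|(P_\phi+V_2)v\|^2,
\end{equation}
with $C$ independent of $s$. By density this extends to $v\in H^2$.

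Take $v=\er^\phi\zeta u$, where $\zeta=\zeta_1(r)\zeta_2(\omega)$ is supported in the above region and equals $1$ for large $r$ and $\omega$ near $\omega_0$. Then $v\in H^2$, because $\phi\le r(\chi-\beta)+2\beta/s$. We have $(P_\phi+V_2)v=\er^\phi[-\Delta,\zeta]u$. If $\beta$ is small, then $\chi+\beta<h$ on $\supp\nabla\zeta_2$, and the right-hand side of \eqref{carl3} stays bounded as $s\to0$. Hence $\|\er^{r(\chi+\beta)}\zeta u\|_*<\infty$, which contradicts $\chi(\omega_0)=h(\omega_0)$.
\end{proof}

\begin{lemma}\label{lem:inf}
We have $h\equiv\infty$.
\end{lemma}

\begin{proof}
We imitate Hopf's proof of the strong maximum principle. Suppose that $h_0:=\min h<\infty$, and let $\Sigma$ be the compact set where $h=h_0$. By Lemma \ref{lem:touch}(a) with $\chi\equiv h_0$, the set $\Sigma$ does not meet $\Omega_+$.

Choose a small closed geodesic ball in $\bS$ which meets $\Sigma$ at a single point $\omega_0$, lying on its boundary. If $\Sigma$ meets $\Gamma$, we take $\omega_0\in\Sigma\cap\Gamma$ and a ball whose other points lie in $\Omega_+$. Let $\psi$ be a smooth defining function of the ball, positive inside. On a small closed neighbourhood $\mathcal U$ of $\omega_0$ we have $\nabla\psi\ne0$, and $\partial_\nu\psi>0$ on $\Gamma\cap\mathcal U$ (this set may be empty).

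The compact set $\partial\mathcal U\cap\{\psi\ge0\}$ is disjoint from $\Sigma$. Thus $h-s\psi>h_0$ on all of $\partial\mathcal U$ for small $s>0$. The minimum $h_s=h_0+O(s)$ of $h-s\psi$ over $\mathcal U$ is therefore attained at an interior point. At that point $\chi=h_s+s\psi$ touches $h$ from below. Since $\chi$ is $C^2$-close to the constant $h_0>0$, it satisfies the Hessian condition. This contradicts Lemma \ref{lem:touch}(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

Take $\phi=\tau r$, $\tau\ge1$, so that $\partial_\nu\phi=0$. From \eqref{carl},
\[
\|P_sv\|^2+\|P_av\|^2+4\tau\|\nabla_\perp v\|_*^2\le\|P_\phi v\|^2+C\tau\|v\|_*^2 .
\]
Also $\|\partial_rv\|_*^2\le C(\|P_av\|^2+\|v\|_*^2)$, and \eqref{ell} gives $(\tau^2-C)\|v\|_*^2\le\|\nabla v\|_*^2+\|P_sv\|^2$. So for large $\tau$ we have $\tau\|v\|_*\le C\|(P_\phi+V_2)v\|$.

By Lemma \ref{lem:inf} we may take $v=\er^{\tau r}\zeta u$, where $\zeta=0$ for $r<2$ and $\zeta=1$ for $r>3$. Then $\|\er^{\tau r}\zeta u\|_*\le C\er^{3\tau}$ for all large $\tau$, so $u=0$ for $r>3$. Unique continuation in the connected set $\bR^d\setminus\{0\}$ gives $u=0$. This proves the first assertion.

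For the rest we use a lemma which is needed again later. Put $T_\eps:=T+\eps$ and $A_\eps:=JT_\eps$, and let $t_\eps$ be the form of $T_\eps$.

\begin{lemma}\label{lem:comp}
Let $A_{\eps_k}u_k=\mu_ku_k$, $\|u_k\|=1$ and $t_{\eps_k}[u_k]\le0$, where $0\le\eps_k\to0$. Then the sequence $\mu_k$ is bounded and has no limit point in $\bR\setminus\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{form}, $u_k$ is bounded in $H^1$. Then \eqref{key} bounds $\mu_k$, and the equation bounds $u_k$ in $H^2$. Suppose that $\mu_k\to\mu\in\bR\setminus\{0\}$ along a subsequence. As $\mu$ is not an eigenvalue of $A$, we have $u_k\to0$ weakly in $H^2$, so $\|Vu_k\|\to0$. Now $t_{\eps_k}[u_k]\le0$ gives $\|\nabla u_k\|\to0$, which contradicts \eqref{key}.
\end{proof}

Let $\mu\notin\bR$ and $f=(-\Delta-\mu J)u$. The imaginary and real parts of $\langle f,u\rangle$ give $\|\nabla u\|^2\le C_\mu\|f\|\|u\|$, and \eqref{key} then gives $\|u\|\le C_\mu\|f\|$. The same holds for $\bar\mu$, so $-\Delta-\mu J$ is invertible. Hence $T-\mu J\colon H^2\to L^2$ is Fredholm of index zero.

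An eigenfunction for a non-real eigenvalue satisfies $t[u]=\mu\langle Ju,u\rangle=0$. So Lemma \ref{lem:comp}, with $\eps_k=0$, shows that these eigenvalues form a bounded set with no non-zero real limit point. The analytic Fredholm theorem and complex conjugation finish the proof.\qed

\section{Estimates for the self-adjoint operators}

\subsection{Counting functions}

\begin{lemma}\label{lem:count}
Fix $K'>0$. For $E>0$ the operator $-\Delta+E-K'\jx^{-\alpha}$ has at most $CE^{-p}$ negative eigenvalues. If $\jx^{-\alpha}$ is multiplied by the indicator of $\{d_\Gamma<\ell\}$, where $\ell\ge E^{-1/2}$, their number is at most $CE^{-p}(\ell E^{1/\alpha})^\theta$, with $\theta:=\min(1,\alpha p/2)$.
\end{lemma}

\begin{proof}
Split $\bR^d$ into a unit cube and dyadic cubical shells. Divide the piece of size $\rho$ into equal cubes of side $\asymp\rho^{\alpha/2}$, so small that the second Neumann eigenvalue of each exceeds $K'\jx^{-\alpha}$ there. In Neumann bracketing each cube contributes at most one negative eigenvalue, and only pieces with $\rho\le CE^{-1/\alpha}$ contribute.

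A piece contains $O(\rho^{\alpha p})$ cubes. Their sides are $O(\ell)$, so by \eqref{thin} at most $C\rho^{\alpha p}\min(1,\ell/\rho)\le C\rho^{\alpha p}(\ell/\rho)^\theta$ of them meet $\{d_\Gamma<\ell\}$. It remains to sum over $\rho$.
\end{proof}

By this lemma and \eqref{form}, for every $\sigma>0$ there is a subspace $\mathcal M_\sigma\subset H^1$ such that
\begin{equation}\label{M}
\operatorname{codim}\mathcal M_\sigma\le C\sigma^{-p},\qquad\int|V||u|^2\le\frac12\|\nabla u\|^2+\sigma\|u\|^2\quad\text{for }u\in\mathcal M_\sigma .
\end{equation}
In particular $N(E)\le CE^{-p}$.

Let $T^D$ be the operator defined by the form $t$ on $H_0^1(\Omega_+)\oplus H_0^1(\Omega_-)$. It commutes with $J$. Its counting function is $N^D=N_++N_-\le N$, where $N_\pm(E):=\#\{n\mid\lambda_n^\pm>E\}$. Put
\[
\Xi(\tau):=\int_\tau^\infty\big(N(E)-N^D(E)\big)\dr E=\tr(T+\tau)_--\tr(T^D+\tau)_- ,
\]
where $s_\pm:=\max(\pm s,0)$.

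\begin{lemma}\label{lem:xi}
If $p>1$, there is $p_1\in(1,p)$, depending only on $d$ and $\alpha$, such that $\Xi(\tau)\le C\tau^{1-p_1}$ for $0<\tau\le1$.
\end{lemma}

\begin{proof}
Let $\beta:=1/\alpha-1/2$. For small $E$ put $\ell:=\frac\pi2E^{-(1+\beta)/2}$, $\chi_1:=\sin(\frac\pi2|j_\ell|)$ and $\chi_2:=\cos(\frac\pi2|j_\ell|)$. The IMS localisation formula gives
\[
t[u]\ge t[\chi_1u]+t[\chi_2u]-E^{1+\beta}\|u\|^2 .
\]
Here $\chi_1u$ lies in the form domain of $T^D$, and $\chi_2u$ vanishes outside $\{d_\Gamma<\ell\}$. By \eqref{form} and Lemma \ref{lem:count},
\[
N(E)\le N^D(E-E^{1+\beta})+CE^{-p+\theta\beta/2}.
\]
Integrate from $\tau$ to a small fixed number, and substitute $s=E-E^{1+\beta}$, for which $\dr E=(1+O(s^\beta))\dr s$. As $N^D(s)\le Cs^{-p}$, we get $\Xi(\tau)\le C+C\int_{\tau/2}^1s^{-p+\theta\beta/2}\dr s$. Any $p_1$ with $\max(1,p-\theta\beta/2)<p_1<p$ will do.
\end{proof}

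\subsection{Comparison of the negative parts}

The next lemma turns closeness of the eigenvalues into closeness of the operators. It uses the remainder in the variational principle for sums of eigenvalues, in the spirit of Berezin's trace inequality. We denote singular values by $s_n$ and Schatten norms by $\|\cdot\|_q$. For $0<\eps\le1$ put
\[
\Lambda:=(T+\eps)_-^{1/2},\qquad\Lambda_D:=(T^D+\eps)_-^{1/2},\qquad F:=\Lambda-\Lambda_D .
\]
These operators have finite rank, and $s_n(\Lambda)+s_n(\Lambda_D)\le Cn^{-1/(2p)}$. From now on all constants are independent of $\eps$.

\begin{lemma}\label{lem:F}
If $p>1$, then $s_n(F)\le Cn^{-1/(2p)-\delta}$, where $\delta:=\frac{p-p_1}{2p(1+p_1)}>0$.
\end{lemma}

\begin{proof}
Let $\mathsf E_X$, $\mathsf E_Y$ be the spectral measures of $X:=-T-\eps$ and $Y:=-T^D-\eps$. The positive spectra of $X$ and $Y$ are finite. Hence $m(\dr x\,\dr y):=\tr\mathsf E_X(\dr x)\mathsf E_Y(\dr y)$ is a finite positive measure on $\{(x,y)\in\bR^2\mid\max(x,y)>0\}$.

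A normalised eigenfunction $\psi$ of $Y$ lies in the form domain of $X$, and the two forms agree on it. So $\int x\,\langle\mathsf E_X(\dr x)\psi,\psi\rangle$ equals its eigenvalue. For $s>0$ it follows that
\[
\tr(Y-s)_+=\int_{y>s}(x-s)\,\dr m,\qquad\text{while}\qquad\tr(X-s)_+=\int_{x>s}(x-s)\,\dr m .
\]
Subtracting, we get
\[
\int|x-s|\,\big|\mathbf 1_{x>s}-\mathbf 1_{y>s}\big|\,\dr m=\Xi(s+\eps)\le\Xi(s).
\]
Let $0<\tau\le\sigma\le1$, and let $c(x)$ be the point of $[\tau,\sigma]$ nearest to $x$. Integration over $s\in[\tau,\sigma]$ gives $\frac12\int|c(x)-c(y)|^2\dr m\le C\sigma\tau^{1-p_1}$. For $f(x):=\sqrt{c(x)}-\sqrt\tau$ we deduce
\[
\|f(X)-f(Y)\|_2^2=\int|f(x)-f(y)|^2\,\dr m\le C\sigma\tau^{-p_1}.
\]
Now $\sqrt{x_+}=f(x)+\min(\sqrt{x_+},\sqrt\tau)+(\sqrt{x_+}-\sqrt\sigma)_+$. Thus $F$ is the sum of $f(X)-f(Y)$, an operator of norm at most $\sqrt\tau$, and an operator of rank at most $2N(\sigma)$. Choose $\sigma=n^{-1/p}$ and $\tau=\sigma^{(1+p)/(1+p_1)}$. Then, for some fixed integer $C_1$,
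\[
s_{C_1n}(F)\le\sqrt\tau+C\big(\sigma\tau^{-p_1}/n\big)^{1/2}\le C\sqrt\tau=Cn^{-1/(2p)-\delta}.
\]
As $\|F\|\le C$, the lemma follows.
\end{proof}

\section{Proof of the asymptotic results in arbitrary dimension}

\subsection{Reduction to a matrix}

Let $p>1$, and take $\eps\in(0,1]$ with $-\eps\notin\spec(T)$. Then $H^1$ with the form $t_\eps$ is a Pontryagin space with $\kappa:=N(\eps)$ negative squares. The operator $A_\eps^{-1}=T_\eps^{-1}J$ is bounded and injective on this space. It is self-adjoint there, since $t_\eps(A_\eps^{-1}u,v)=\langle Ju,v\rangle$.

By Theorem \ref{thm:pont} it has an invariant subspace $\cL$ of dimension $\kappa$ on which $t_\eps\le0$. We have $A_\eps^{-1}\cL=\cL$, so $\cL\subset H^2$, and we can choose $\cL$ so that
\[
B_\eps:=A_\eps|_\cL
\]
has its spectrum in the closed upper half-plane. A root vector of $A_\eps$ for an eigenvalue in $\bC_+$ is $t_\eps$-orthogonal to itself and to $\cL$. Since no non-positive subspace has dimension above $\kappa$, it belongs to $\cL$. Thus $B_\eps$ and $A_\eps$ have the same eigenvalues in $\bC_+$, with the same multiplicities.

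Following Krein's method of angular operators (see \cite{ai}), we transfer $B_\eps$ to the negative spectral subspace of $T_\eps$. Let $\Pi$ be the orthogonal projection onto that subspace. For $u\in\cL$,
\begin{equation}\label{graph}
\big\||T_\eps|^{1/2}u\big\|^2=t_\eps[u]+2\|\Lambda u\|^2\le2\|\Lambda u\|^2 .
\end{equation}
So $\Phi:=\Lambda|_\cL$ is a bijection of $\cL$ onto $\Ran\Pi$. Define finite rank operators in $L^2$ by
\[
Z:=T_\eps\Phi^{-1}\Pi,\qquad\widehat B:=\Phi B_\eps\Phi^{-1}\Pi=\Lambda JZ .
\]
The non-zero eigenvalues of $\widehat B$ are those of $B_\eps$. Note also that $\Lambda Z=T_\eps\Pi=-\Lambda^2$.

\begin{lemma}\label{lem:Z}
We have $s_n(Z)\le Cn^{-1/(2p)}$.
\end{lemma}

\begin{proof}
Let $\sigma>0$ and $\ell:=(4C_0\sigma)^{-1/2}$. For $u\in\cL$ put $v:=B_\eps u\in\cL$, so that $T_\eps u=Jv$. Require that $v\in\mathcal M_\sigma$, and that $j_\ell v$ be orthogonal to the eigenfunctions of $T_\eps$ with eigenvalues below $-\sigma$. These are at most $C\sigma^{-p}$ linear conditions on $u$.

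Since $t_\eps[v]\le0$, \eqref{M} gives $\frac12\|\nabla v\|^2+\eps\|v\|^2\le\sigma\|v\|^2$ and $\int|V||v|^2\le2\sigma\|v\|^2$. Hence
\[
\big\||T_\eps|^{1/2}j_\ell v\big\|^2\le t_\eps[j_\ell v]+2\sigma\|v\|^2\le C\sigma\|v\|^2 .
\]
By \eqref{poinc} and \eqref{graph},
\[
\|v\|^2\le2C_0\langle Jv,j_\ell v\rangle=2C_0\,t_\eps(u,j_\ell v)\le C\sqrt\sigma\,\|\Phi u\|\,\|v\| .
\]
Thus $\|Z\Phi u\|=\|v\|\le C\sqrt\sigma\|\Phi u\|$. The min-max principle gives the claim.
\end{proof}

As $\Lambda_D$ commutes with $J$, we have $\Lambda J=J\Lambda+[F,J]$. Therefore
\[
\widehat B=-J\Lambda^2+[F,J]Z=H_\eps-J(F\Lambda+\Lambda_DF)+[F,J]Z,\qquad H_\eps:=-J\Lambda_D^2 .
\]
The operator $H_\eps$ is self-adjoint. Its non-zero eigenvalues are the non-zero numbers among $\mp(\lambda_n^\pm-\eps)_+$. Lemmas \ref{lem:F} and \ref{lem:Z} and Ky Fan's inequalities give $s_n(\widehat B-H_\eps)\le Cn^{-1/p-\delta}$. Fix $q\in(1,p)$ with $1/q<1/p+\delta$. Then
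\begin{equation}\label{close}
\|\widehat B-H_\eps\|_q\le C .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:weyl}}

We pass from \eqref{close} to eigenvalues by triangularisation, a classical device of Gohberg, Krein and Matsaev \cite{gk}. Restrict $\widehat B$ and $H_\eps$ to a finite-dimensional space containing the ranges of $\widehat B$, $\widehat B^*$ and $H_\eps$. In a suitable orthonormal basis $\widehat B=D+Q$, with $D$ diagonal and $Q$ strictly upper triangular.

By \eqref{close}, $\|\Im\widehat B\|_q\le C$. Theorem \ref{thm:mats} gives $\|Q\|_q\le C$, and so
\[
\|\Im D\|_q+\|\Re D-H_\eps\|_q\le C .
\]
Let $\rho_n^\pm(\eps)$ be the positive numbers among $\mp\Re\mu$, $\mu\in\spec(B_\eps)$, in non-increasing order and continued by zeros. By Lidskii's inequality \cite{bh}, the $\ell^q$ distance between the ordered eigenvalues of two Hermitian matrices is at most the $q$-norm of their difference. Hence
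\begin{equation}\label{unif}
\sum_{\mu\in\spec(B_\eps)}(\Im\mu)^q+\sum_\pm\sum_n\big|\rho_n^\pm(\eps)-(\lambda_n^\pm-\eps)_+\big|^q\le C .
\end{equation}

Now let $\eps\to0$. Fix $E>0$ such that $A$ has no eigenvalue of modulus $E$. By Lemma \ref{lem:comp}, for small $\eps$ the eigenvalues of $B_\eps$ with $|\mu|\ge E$ stay in a fixed compact subset of $\bC_+$. Since $\|A_\eps-A\|=\eps$, they converge, with multiplicities, to the eigenvalues of $A$ in $\bC_+$ with $|\mu|>E$. As $E$ can be arbitrarily small, $\rho_n^\pm(\eps)\to|\Re\mu_n^\pm|$ for every $n$. Fatou's lemma applied to \eqref{unif} proves Theorem \ref{thm:main}.

For $0<\eta<1$, the theorem and Chebyshev's inequality give
\[
N_\pm\big((1+\eta)E\big)-C(\eta E)^{-q}\le n_\pm(E)\le N_\pm\big((1-\eta)E\big)+C(\eta E)^{-q}.
\]
They also show that only $O(E^{-q})$ eigenvalues with $|\mu|>E$ are purely imaginary.

In case (i) of the corollary, $\Omega_\pm$ contains a cube of side $\asymp E^{-1/\alpha}$ on which $V\le-2E$. So $N_\pm(E)\asymp E^{-p}$. In case (ii), the classical Dirichlet--Neumann bracketing argument (see \cite[Section XIII.15]{rs}) shows that $E^pN_\pm(E)$ tends to the stated constant, and that $E^pN(E)$ tends to the sum of the two constants. We let $E\to0$ and then $\eta\to0$.\qed

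\subsection{Proof of Theorem \ref{thm:im}}

Now let $\cL$ be the span of the root subspaces of $A$ for finitely many eigenvalues in $\bC_+$, and let $B:=A|_\cL$. The form $\langle Ju,v\rangle$ vanishes on $\cL$, and so does $t(u,v)=\langle JAu,v\rangle$. We construct an inner product on $\cL$ in which $B$ is almost self-adjoint. All constants are independent of $\cL$. We write
\[
\|u\|_\alpha^2:=\|\nabla u\|^2+\int\jx^{-\alpha}|u|^2 .
\]

\emph{Step 1: the inner product.} For $k\ge0$ put $E_k:=2^{-\alpha k}$ and $\ell_k:=cE_k^{-1/2}$, where $c>0$ is small. Let $\theta_k$ be a cut-off with values in $[0,1]$ which equals $1$ for $2^{k-1}\le\jx\le2^{k+2}$, vanishes unless $2^{k-2}\le\jx\le2^{k+3}$, and satisfies $|\nabla\theta_k|\le C2^{-k}$. Let $\mathcal S_k:=\{2^{k-3}\le\jx\le2^{k+4}\}$, and let $M_k$ be convolution with a standard mollifier of radius $\ell_k/2$. Define
\[
a_k:=\theta_kJ\min\big(1,(d_\Gamma/\ell_k-1)_+\big),\qquad G_k(u,v):=E_k\int|a_k|\,M_ku\,\overline{M_kv},\qquad G^m:=\sum_{k\le m}G_k .
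\]
We have $\|u-M_ku\|_{L^2(\supp\theta_k)}\le\ell_k\|\nabla u\|_{L^2(\mathcal S_k)}$. The argument which gave \eqref{poinc} therefore shows that
\[
E_k\int_{2^k\le\jx\le2^{k+1}}|u|^2\le CG_k[u]+Cc^2\int_{\mathcal S_k}|\nabla u|^2,
\]
with $C$ independent of $c$. On $\cL$, \eqref{form} gives $\frac34\|\nabla u\|^2\le K\int\jx^{-\alpha}|u|^2$. Summing over $k\le m$ and fixing $c$ small, we obtain
\begin{equation}\label{equiv}
G^m[u]\le C\|u\|_\alpha^2,\qquad\|u\|_\alpha^2\le C\big(G^m[u]+E_m\|u\|^2\big),\qquad u\in\cL .
\end{equation}
In particular $G:=G^\infty$ is an inner product on $\cL$ whose norm $\|\cdot\|_G$ is equivalent to $\|\cdot\|_\alpha$. Adjoints and singular values below refer to it.

\emph{Step 2: the imaginary part.} The function $J$ is constant on the ball of radius $\ell_k/2$ around each point of $\supp a_k$. Hence $|a_k|M_kAu=a_kM_kTu$. Integrating by parts, we find
\[
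\mathfrak f_k[u]:=\Im G_k(Bu,u)=E_k\Im\int\big(\nabla a_k\cdot\nabla M_ku+a_k[M_k,V]u\big)\,\overline{M_ku}.
\]
On each of these balls the oscillation of $V$ is $O(2^{-k}\ell_k^{-1})$. So $|\mathfrak f_k[u]|\le CE_k^2\|u\|^2_{L^2(\mathcal S_k)}$, and
\begin{equation}\label{tail}
\sum_{k>m}|\mathfrak f_k[u]|\le CE_m\|u\|_G^2 .
\end{equation}
Let $(u_j)$ be a $G$-orthonormal system. Bessel's inequality gives, at every point of $\supp a_k$,
\[
E_k\sum_j\Big(|M_ku_j|^2+\ell_k^2|\nabla M_ku_j|^2+4^k\ell_k^2\big|[M_k,V]u_j\big|^2\Big)\le C\ell_k^{-d}.
\]
By \eqref{thin}, $\|\nabla a_k\|_{L^1}+2^{-k}\|a_k\|_{L^1}\le C2^{k(d-1)}$. Consequently
\begin{equation}\label{trace}
\sum_j|\mathfrak f_k[u_j]|\le C2^{k(d-1)}\ell_k^{-d-1}\le CE_k^{1-p'}.
\end{equation}
Applying \eqref{tail} and \eqref{trace} to eigenvectors of $\Im B$, we get for all $m$ and $n$
\begin{equation}\label{kyfan}
\sum_{j\le n}s_j(\Im B)\le C\sum_{k\le m}E_k^{1-p'}+CnE_m .
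\end{equation}
The sum we want to bound is $\tr\Im B$, where $\cL$ corresponds to $|\mu|>E$. If $p'<1$, we let $m\to\infty$. If $p'=1$, then $p>1$, and Theorem \ref{thm:main} gives $\dim\cL\le CE^{-p}$. In this case we take $E_m\asymp E^p$.

\emph{Step 3: the case $p'>1$.} Let $\cL$ correspond to $E<|\mu|\le2E$. It is enough to prove $\tr\Im B\le CE^{1-p'}$ for small $E$, and to sum dyadically. With $E_m\asymp n^{-1/p'}$, \eqref{kyfan} gives $s_n(\Im B)\le Cn^{-1/p'}$. Write $B=D+Q$ as before. By Theorem \ref{thm:mats}, $s_n(Q)\le Cn^{-1/p'}$. The entries of $D$ have moduli in $(E,2E]$, so
\begin{enumerate}[(a)]
\item $\sum_{j\le n}s_j(B)\le2En+Cn^{1-1/p'}$;
\item a subspace on which $\|Bu\|_G\le\frac E2\|u\|_G$ has dimension at most $CE^{-p'}$.
\end{enumerate}

Choose $m$ with $E_m\asymp\vartheta E$, where $\vartheta$ is a small constant. Let $\mathsf G\ge0$ be the operator on $\cL$ representing $G^m$, and let $\mathsf P$ be its spectral projection for $[0,c_1]$. If $c_1\in(0,1)$ is small, \eqref{equiv} gives $\|v\|_\alpha^2\le CE_m\|v\|^2$ for $v\in\Ran\mathsf P$. Write such a vector as $v=Bu$, and use \eqref{poinc} with $\ell$ a small multiple of $E_m^{-1/2}$:
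\[
\|v\|^2\le2C_0\,t(u,j_\ell v)\le C\|u\|_\alpha\|j_\ell v\|_\alpha\le CE_m^{1/2}\|u\|_\alpha\|v\| .
\]
Hence $\|Bu\|_G\le CE_m\|u\|_G\le\frac E2\|u\|_G$ once $\vartheta$ is small. By (b), $\operatorname{rank}\mathsf P\le CE^{-p'}$. By (a), $\|\mathsf PB\|_1\le CE^{1-p'}$.

The form of $\Im(\mathsf GB)$ is $\sum_{k\le m}\mathfrak f_k$, so \eqref{trace} gives $\|\Im(\mathsf GB)\|_1\le CE^{1-p'}$. Finally $\mathsf G+\mathsf P\ge c_1$, and therefore
\[
\tr\Im B=\tr\Big((\mathsf G+\mathsf P)^{-1}\Im\big((\mathsf G+\mathsf P)B\big)\Big)\le CE^{1-p'}.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{thm:line}}

\subsection{The Jost solutions}

We may assume $\beta\le1-\alpha/2$. Consider $Ty=\mu y$ on $\bR_+$, where $\mu=-E+\ir\eta$, $\eta\ge0$. We use the Liouville--Green method \cite{ol} in Riccati form. Let $k:=\sqrt{W+\mu}$, taken in the closed first quadrant. Where $k\ne0$, put
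\[
\rho:=\frac{\ir ky-y'-k'y/(2k)}{\ir ky+y'+k'y/(2k)},\qquad g:=\frac{U-k^{1/2}(k^{-1/2})''}{2\ir k}.
\]
Then $\rho'=-2\ir k\rho-g(1+\rho)^2$, that is,
\[
\rho(a)=\er^{2\ir\int_a^bk}\rho(b)+\int_a^b\er^{2\ir\int_a^xk}g(1+\rho)^2\,\dr x .
\]
For $a\le b$ the exponentials have modulus at most one. So if $|\rho(b)|\le2$ and $\int_a^b|g|\le1/20$, then $|\rho|\le3$ on $[a,b]$ by continuity, and
\begin{equation}\label{LG}
\Big|\rho(a)-\er^{2\ir\int_a^bk}\rho(b)\Big|\le16\int_a^b|g| .
\end{equation}

Since $g$ is integrable at infinity, the contraction principle gives a solution $\varphi_\mu$, unique up to a factor, for which $\rho\to0$ at infinity. It is asymptotic to a multiple of $k^{-1/2}\exp(\ir\int^xk)$. For $\eta>0$ it is the square integrable solution, and for $\mu=0$ it is $f_+$.

If the Cauchy data of a function $y$ at $0$ equal those of $b_1f_++b_2\overline{f_+}$, we put $\Theta[y]:=b_2/b_1\in\bC\cup\{\infty\}$. The next proposition gives the leading term of the Jost solution on the whole half-disc, including both real half-axes.

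\begin{proposition}\label{prop:jost}
Let $\cE(\mu):=-\ir\exp\big(2\ir S(E)-\eta\tau(E)\big)$ for $E>0$, and $\cE(\mu):=0$ for $E\le0$. Then $\Theta[\varphi_\mu]=\cE(\mu)+o(1)$ as $\mu\to0$, $\Im\mu\ge0$.
\end{proposition}

\begin{proof}
For $E>0$ put $\ell:=|W'(x_E)|^{-1/3}$, $x=x_E+\ell s$ and $\zeta:=\eta\ell^2$. By \eqref{W}, $\ell=o(x_E)$, $\tau(E)\asymp x_EE^{-1/2}$ and $\eta\tau(E)\asymp\zeta(x_E/\ell)^{1/2}$.

We have $|k|^2\ge cW$, and hence $|g|\le C\jx^{-1-\beta}$, everywhere if $E\le0$, and outside $[x_E/2,2x_E]$ if $E>0$. Inside that interval $|k|^2\asymp\ell^{-2}(|s|+\zeta)$, and
\[
|g|\,\dr x\le C\big((|s|+\zeta)^{-3/2}+(|s|+\zeta)^{-5/2}\big)\dr s+|U|\,|W-E|^{-1/2}\dr x .
\]
The last term has integral $O(x_E^{-\beta})$. Thus for $X,L\ge1$ (with $X\le x_E/2$ if $E>0$),
\begin{equation}\label{gint}
\int_{x\ge X,\ |s|+\zeta\ge L}|g|\,\dr x\le C(X^{-\beta}+L^{-1/2}),
\end{equation}
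where the condition on $s$ is omitted if $E\le0$.

Take any sequence $\mu\to0$. Passing to subsequences, we may assume that $\cE(\mu)\to\cE_0$, and that the normalised Cauchy data of $\varphi_\mu$ converge to those of a solution $y_0$ of $Ty_0=0$. We claim that for every large $X$
\begin{equation}\label{claim}
\limsup\Big|\rho(X)-\cE_0\,\er^{-2\ir\int_0^X\sqrt W}\Big|\le CX^{-\beta}.
\end{equation}
The function $\rho_0$ belonging to $y_0$ satisfies $\rho_0(X)\exp(2\ir\int_0^X\sqrt W)\to\Theta[y_0]$ as $X\to\infty$. So \eqref{claim} gives $\Theta[y_0]=\cE_0$, which proves the proposition.

If $E\le0$ or $\zeta\to\infty$ along the sequence, then $\cE_0=0$, and \eqref{claim} follows from \eqref{LG} and \eqref{gint}. It remains to treat $E>0$ and $\zeta\to\zeta_0<\infty$.

In the variable $s$ the equation tends locally uniformly to $Y''=(s-\ir\zeta_0)Y$, and $\rho$ is invariant under this change of scale. After normalisation at $s=0$, a subsequence of $\varphi_\mu$ tends to a solution $Y\ne0$. By \eqref{LG} and \eqref{gint} with $X=x_E/2$, the function $\rho$ belonging to $Y$ is $O(s^{-1/2})$ as $s\to+\infty$. So $Y$ is the decaying solution, a multiple of $\operatorname{Ai}(s-\ir\zeta_0)$. The asymptotics of $\operatorname{Ai}$ and $\operatorname{Ai}'$ near the negative axis \cite{ol} give $\rho=-\ir\er^{2\ir\xi}+O(L^{-3/2})+o(1)$ at $s=-L$, where $\xi:=\frac23(L+\ir\zeta_0)^{3/2}$. By \eqref{LG} and \eqref{gint} again,
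\begin{equation}\label{rhoX}
\rho(X)=-\ir\exp\Big(2\ir\xi+2\ir\int_X^{x_E-L\ell}k\Big)+O(X^{-\beta}+L^{-1/2})+o(1).
\end{equation}

If $\eta\tau(E)\to\infty$, then $\cE_0=0$. The exponential in \eqref{rhoX} also tends to zero, because $\int_{x_E/4}^{x_E/2}\Im k\asymp\eta\tau(E)$.

If $\eta\tau(E)$ stays bounded, then $\zeta_0=0$ and $\int_{x_E-L\ell}^{x_E}k\to\xi$. For $x<x_E$ we have
\[
k=(W-E)^{1/2}+\tfrac{\ir\eta}2(W-E)^{-1/2}+O\big(\eta^{5/4}(W-E)^{-3/4}\big).
\]
The error term has integral $O\big((\eta/E)^{1/4}\eta\tau(E)\big)=o(1)$. Thus $2\ir\int_0^{x_E}k=2\ir S(E)-\eta\tau(E)+o(1)$, while $\int_0^Xk\to\int_0^X\sqrt W$.

In both cases \eqref{claim} follows from \eqref{rhoX} on letting $L\to\infty$.
\end{proof}

\subsection{The characteristic equation}

Let $\Re\mu\le0<\Im\mu$, and let $y_\mu$ be the solution of $Ty=-\mu y$ which is square integrable on $\bR_-$. Then $\overline{y_\mu(-x)}$ is the Jost solution for the potential $V(-x)$ at the point $-\bar\mu$, whose real part is non-negative. By Proposition \ref{prop:jost}, $\Theta[y_\mu]\to\Theta[f_-]=R$ as $\mu\to0$.

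The eigenvalues are the roots of $\Theta[\varphi_\mu]=\Theta[y_\mu]$. Since $R\ne0$, roots near zero have $E>0$ and $\eta\tau(E)\to\log(1/|R|)>0$.

We have $2S'=-\tau$ and $E\tau(E)\to\infty$. Also $\tau(E')/\tau(E)\to1$ when $E\to0$ and $E'/E\to1$. Indeed, if $x(\cdot)$ is the inverse function of $W$, then
\[
\tau(E)=E^{1/2}\int_1^{W(0+)/E}(s-1)^{-1/2}|x'(Es)|\,\dr s,
\]
and \eqref{W} gives $|x'(\sigma)|\asymp\sigma^{-1-1/\alpha}$ and $\sigma x''(\sigma)/x'(\sigma)=O(1)$.

Substitute $\mu=-e_n+z/\tau(e_n)$. Both sides of the characteristic equation are meromorphic in $z$. As $n\to\infty$, the equation tends to $-\ir\er^{\ir z}=R$, locally uniformly in $\Im z>0$. By Hurwitz's theorem, for large $n$ it has exactly one root near $z_0:=-\ir\log(\ir R)$.

Conversely, given an eigenvalue near zero, choose $n$ with $|2S(E)-2\pi n-\Re z_0|\le\pi$. The corresponding $z$ lies in a fixed compact subset of $\bC_+$ in which $z_0$ is the only root of the limiting equation. So the eigenvalue is one of those just found. Together with Theorem \ref{thm:real}, this proves Theorem \ref{thm:line}.\qed

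\section{Generalisations and other remarks}

Theorem \ref{thm:real} can be read as a statement about self-adjoint operators. It says that $-\Delta-\mu J+V$, a long-range perturbation of a conical step potential, has no eigenvalue at the midpoint of the step. The cone in which waves can escape may be arbitrarily narrow.

The condition $p>1$ cannot be removed from our method. The operator $f\mapsto\ir\int_0^xf$ in $L^2(0,1)$ has no eigenvalues. Yet its imaginary part has rank one, and the eigenvalues of its real part decay like $1/n$. So for $p=1$, closeness to a self-adjoint operator does not by itself produce any eigenvalues. We do not prove accumulation for $d\ge2$ and $\alpha\ge2d/(d+2)$, a range which contains the planar Coulomb potential. Nor do we claim it for the whole class of one-dimensional potentials in \cite{b13}.

Theorem \ref{thm:im} is only an upper bound. Theorem \ref{thm:line} shows that the exponent $1/2+1/\alpha$ is the correct one on the line when $R\ne0$. For $d\ge2$, a lower bound would presumably need information on how often classical trajectories meet $\Gamma$.

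\appendix
\numberwithin{theorem}{section}
\section{Auxiliary results}

The first result is due to Pontryagin, see \cite{ai}.

\begin{theorem}\label{thm:pont}
A bounded self-adjoint operator in a Pontryagin space with $\kappa$ negative squares has a non-positive invariant subspace of dimension $\kappa$ on which its spectrum lies in the closed lower half-plane.
\end{theorem}

We also use the elementary fact that, for an operator which is symmetric with respect to a Hermitian form, root vectors for eigenvalues $z$ and $z'\ne\bar z$ are orthogonal in that form.

\begin{theorem}\label{thm:mats}
Let $1<q<\infty$, and let $B=D+Q$ be a matrix with $D$ diagonal and $Q$ strictly upper triangular. Then, with $C_q$ independent of the size of $B$,
\[
\|Q\|_q\le C_q\|\Im B\|_q,\qquad\sup_nn^{1/q}s_n(Q)\le C_q\sup_nn^{1/q}s_n(\Im B).
\]
\end{theorem}

Indeed, $Q$ is $2\ir$ times the strictly upper triangular part of $\Im B$. So the first bound is Matsaev's theorem on the boundedness of triangular truncation \cite[Chapter III]{gk}. For the second, split $\Im B$ into the part carrying its $n$ largest singular values and the rest. Then apply that theorem to the two parts, with exponents $q_1\in(1,q)$ and $q_2>q$ respectively.

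The last result is a special case of \cite[Theorem 2.1]{fh}.

\begin{theorem}\label{thm:fh}
Let $H=-\Delta+U$ in $L^2(\bR^d)$, where $U$ is real and $\Delta$-bounded with relative bound zero. Suppose that the distribution $x\cdot\nabla U$ defines a bounded operator from $H^1$ to $H^{-1}$. Suppose also that, for some open interval $I\ni0$, some $c>0$ and some compact operator $\mathcal K$,
\[
\mathbf 1_I(H)\,(-2\Delta-x\cdot\nabla U)\,\mathbf 1_I(H)\ge c\,\mathbf 1_I(H)+\mathcal K .
\]
If $u\in\Dom(H)$ and $Hu=0$, then $\er^{\tau|x|}u\in L^2$ for some $\tau>0$.
\end{theorem}

\end{document}
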